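\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\Stab}{\operatorname{Stab}}
\def\<{{\langle}}
\def\>{{\rangle}}

\begin{document}

\title{Cyclic Covers and Intermediate Rank Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent There is a finitely presented group with an epimorphism to $\Z$ whose $n$-fold cyclic covers have unbounded rank but zero rank gradient. This answers a question of DeBlois, Friedl and Vidussi. For any rational $\alpha\in(0,1)$ the ranks can grow like $n^{\alpha+o(1)}$. More generally, given a recursively enumerable family of finite sets of integers, the ranks can be made comparable to the number of translates of these sets needed to cover $\Z/n$. The groups can be chosen torsion-free, hyperbolic and linear. \end{abstract}

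\noindent {\it Keywords:} Rank gradient, cyclic cover, group acting on a tree, subgroup separability\footnote{Mathematics Subject Classification: Primary 20F05; secondary 20E08, 20F67, 57M10.}

\section{Introduction}
The finite cyclic covers of a compact manifold that fibers over the circle have fundamental groups of bounded rank. For a nonfibered class on a $3$-manifold the ranks instead grow linearly with the degree, by a theorem of J. DeBlois, S. Friedl and S. Vidussi \cite{dfv}. These authors asked whether any finitely presented group lies between the two extremes (Question \ref{q} below).

We show that the answer is yes. Theorem \ref{explicit} gives an explicit example, an amalgam of two metabelian groups over $\Z^2$. Theorem \ref{main} shows that the ranks can follow the covering numbers of any recursively enumerable family of finite subsets of $\Z$, to within a factor of $2$ and an additive constant. In particular, all rational growth exponents between $0$ and $1$ occur.

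Such growth cannot be detected in finite quotients, whose ranks are always either bounded or of linear growth. Our lower bound comes from a variant of R. Weidmann's acylindrical accessibility theorem \cite{w02}. The matching upper bound is obtained by storing many generators in a single word, from which they can be recovered one at a time.

Section 2 reviews the question and contains the facts that we need about finite quotients and trees. The groups are constructed in Section 3. Theorem \ref{main} uses F. Wagner's malnormal version of the Higman embedding theorem \cite{wagner}, while Theorem \ref{explicit} is independent of it.

\section{Rank gradients, finite quotients and trees}

The {\it rank} $\rk G$ of a group $G$ is the least number of elements that generate it. Let $\pi$ be a finitely generated group and $\phi:\pi\to\Z$ an epimorphism. We write $\pi_n=\phi^{-1}(n\Z)$ for the group of the $n$-fold cyclic cover. By Schreier's inequality, $\rk\pi_n\le n\rk\pi$. The {\it rank gradient}, a notion due to M. Lackenby \cite{lack}, is
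$$\rg(\pi,\phi)=\liminf_{n\to\infty}\frac{\rk\pi_n}{n}.$$

Suppose that $\pi$ is the group of a compact orientable $3$-manifold with empty or toroidal boundary. Theorem 1.1 of \cite{dfv} states that $\rg(\pi,\phi)=0$ iff the sequence $\rk \pi_n$ is bounded, and iff $\phi$ is fibered. Explicit lower bounds for closed hyperbolic manifolds appear in \cite{deblois}. For K\"ahler groups, too, zero rank gradient forces $\ker\phi$ to be finitely generated \cite{fv}. This fails for finitely presented groups in general, as Lemma 2.4 of \cite{dfv} and Proposition 4.2 of \cite{fv} show. In both of those examples, however, the ranks are bounded. The following is Question 2.5 of \cite{dfv}.

\begin{question}\label{q} Is there a finitely presented group $\pi$ with an epimorphism $\phi:\pi\to\Z$ such that $\rg(\pi,\phi)=0$ while the sequence $\rk\pi_n$ is unbounded? \end{question}

We first explain why finite quotients cannot supply the lower bound. The argument asks whether some finite quotient separates the edge group of an HNN decomposition from its base. This is the alternative that D. Silver and S. Williams \cite{sw} studied for knot groups. The passage from separation to a virtually free quotient is found in \cite{lub} and \cite{button}.

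\begin{prop}\label{finite} Assume that $\pi$ is finitely presented, and let $r_n$ be the largest rank of a finite quotient of $\pi_n$. Then either $r_n$ is bounded, or there is $\delta>0$ such that $r_n\ge\delta n$ for all $n$. \end{prop}

\begin{proof} By \cite{bs}, $\pi$ is an HNN extension $\<B,t\mid t^{-1}Ut=V\>$, where $\phi(t)=1$ and $B,U,V$ are finitely generated subgroups of $\ker\phi$.

Suppose that $\gamma(U)=\gamma(B)$ for every homomorphism $\gamma$ from $\pi$ to a finite group. Comparing orders gives $\gamma(V)=\gamma(B)$. Hence $\gamma(t)$ normalizes $\gamma(U)$, and $\gamma(\pi_n)=\<\gamma(U),\gamma(t)^n\>$. Every finite quotient of $\pi_n$ is a quotient of some $\gamma(\pi_n)$, so $r_n\le\rk U+1$.

Otherwise $\gamma(U)\ne\gamma(B)$ for some $\gamma$. Then $\pi$ maps onto the HNN extension $\bar\pi$ of the finite group $\gamma(B)$ along its proper subgroups $\gamma(U)$ and $\gamma(V)$, and $\phi$ factors through $\bar\pi$. There is a nonabelian free normal subgroup $F$ of some finite index $d$ in $\bar\pi$. The group $F_n=F\cap\bar\pi_n$ has index at least $n/d$ in $F$, so its rank exceeds $n/d$. It has index at most $d$ in $\bar\pi_n$. Killing the squares in $F_n$ gives a finite quotient of $\bar\pi_n$, whose rank exceeds $n/d^2$ by Schreier's inequality. \end{proof}

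\begin{remark} If all finitely generated subgroups of $\pi$ are separable, then in the first case $U=B=V$, and $\ker\phi=B$ is finitely generated. So no subgroup separable group can answer Question \ref{q}. In any group that does, the sequence $r_n$ is bounded. \end{remark}

We turn to actions on simplicial trees, for which our reference is \cite{serre}. An action is {\it minimal} if there is no proper invariant subtree. Weidmann \cite{w02} bounded the size of the quotient graph in terms of the rank, when nontrivial elements fix only short segments. We need a version that allows fixed sets of any size. The proof follows Weidmann's strategy, and is phrased in terms of Stallings folds \cite{stallings}.

\begin{prop}\label{tree} Let $G$ be a group generated by $r\ge1$ elements, acting minimally and without inversions on a tree $T$. Assume that every edge has nontrivial stabilizer. Then there is a set of at most $2(r-1)$ nontrivial elements of $G$ such that every orbit of edges contains an edge fixed by one of them. \end{prop}

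\begin{proof} We may assume that $T$ has an edge, so that $G\ne1$. A {\it model} for $T$ is a finite connected graph $Y$ with the following data.
\begin{itemize}
\item For each vertex $y$, a vertex $v_y$ of $T$ and a subgroup $H_y\le\Stab(v_y)$.
\item For each oriented edge $e$ from $y$ to $y'$, a label $g_e\in G$ such that the vertex $v_e=g_ev_{y'}$ is equal or adjacent to $v_y$. The reversed edge $\bar e$ has label $g_e^{-1}$.
\end{itemize}
A {\it product along} a path $e_1\cdots e_m$ with vertices $y_0,\dots,y_m$ is an element
\begin{equation}\label{product} h_0g_{e_1}h_1\cdots g_{e_m}h_m \end{equation}
with $h_i\in H_{y_i}$. We require that every element of $G$ be a product along a closed path at $y$, for one vertex $y$ and hence for all.

Call $y$ {\it marked} if $H_y\ne1$. The {\it weight} of a connected subgraph is its first Betti number plus its number of marked vertices. Every model has weight at least $1$, since $G\ne 1$. There is a model of weight $r$. Indeed, given generators $s_1,\dots,s_r$ and a vertex $v$ of $T$, take a wedge of $r$ circles and subdivide the $i$th according to the path from $v$ to $s_iv$. Label its last edge $s_i$ and its other edges $1$.

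It suffices to prove the following claim.

\medskip\noindent{\it Claim.} If $T$ has an edge and a model of weight at most $w$, then there are nontrivial $h,h'\in G$ with this property: the tree $T'$ obtained by collapsing all translates of edges fixed by $h$ or $h'$ has a model of weight at most $w-1$.

\medskip\noindent The action on $T'$ again satisfies the hypotheses, and its edges are edges of $T$ with unchanged stabilizers. So after at most $r-1$ applications of the claim no edge remains.

\medskip\noindent{\it Step 1: a smallest model.} Call an edge $e$ from $y$ to $y'$ {\it degenerate} if $v_e=v_y$. Such an edge can be removed. If it is a loop, delete it and replace $H_y$ by $\<H_y,g_e\>$. If not, put $g=g_e$, and replace $v_{y'}$ and $H_{y'}$ by $gv_{y'}$ and $gH_{y'}g^{-1}$. Multiply the labels of edges leaving $y'$ on the left by $g$, and those of edges entering $y'$ on the right by $g^{-1}$. Now $e$ has label $1$, and we contract it to a vertex with group $\<H_y,H_{y'}\>$. Neither operation increases the weight or affects the degeneracy of other edges. By repeating them, we can shrink any connected subgraph $Z$ made of degenerate edges to a vertex. If $Z$ has weight at least $2$, then the weight of the model drops.

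Choose a model $Y$ of weight at most $w$ with as few edges as possible. Any such model has no degenerate edge, and satisfies
\begin{equation}\label{fold} v_e\ne v_f\quad\mbox{for distinct oriented edges $e,f$ with the same origin.}\end{equation}
To see this, suppose that $v_e=v_f$. If $f=\bar e$, then $g_e$ inverts an edge of $T$. Otherwise, replace $f$ by an edge from the end of $e$ to the end of $f$, labeled $g_e^{-1}g_f$. The new model has the same weight and number of edges, and the new edge is degenerate. This contradicts the choice of $Y$.

\medskip\noindent{\it Step 2: live paths.} To each reduced path $p$ in $Y$ we attach a group $K_p$. If $p$ is the constant path at $y$, then $K_p=H_y$. Inductively,
$$K_{pe}=g_e^{-1}\bigl(K_p\cap\Stab(v_e)\bigr)g_e.$$
If $p$ ends at $y$, then $K_p$ fixes $v_y$; if its last edge is $e$, then $K_p$ also fixes $v_{\bar e}$. Call $p$ {\it live} if $K_p\ne1$. A live path begins at a marked vertex, and its initial segments are live. Moreover, if $e_1\cdots e_m$ is live, with vertices $y_0,\dots,y_m$, then a single nontrivial element of $H_{y_0}$ fixes a translate of each of the edges $[v_{y_{i-1}},v_{e_i}]$.

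Suppose that two distinct live paths end at the same vertex. Let $h,h'$ be the elements just described for these paths, and let $Z$ be the union of the paths. Then $Z$ contains either two marked vertices, or a marked vertex and a cycle, so it has weight at least $2$. Projecting the vertices $v_y$ to $T'$ gives a model for $T'$ in which all edges of $Z$ are degenerate. Shrinking $Z$ proves the claim in this case.

\medskip\noindent{\it Step 3: the remaining case is impossible.} Suppose that each vertex $y$ is the end of at most one live path $p_y$. Then live paths are embedded. Put $K_y=K_{p_y}$ if $p_y$ exists, and $K_y=1$ if not. Note that $H_y\le K_y$. Let $e$ be an edge from $y$ to $y'$, and let $k\in K_y$. We make two observations.

(a) {\it If $k\ne1$ fixes $v_e$, then $e$ or $\bar e$ is the last edge of a live path, and $g_e^{-1}kg_e\in K_{y'}$.} If $p_y$ ends with $\bar e$, then $p_y=p_{y'}\bar e$, and this follows from the definition of $K_{p_y}$. Otherwise $p_ye$ is reduced and $g_e^{-1}kg_e\in K_{p_ye}$, so that $p_ye=p_{y'}$.

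(b) {\it If $f\ne e$ also leaves $y$, then $kv_e\ne v_f$.} Suppose that $kv_e=v_f$. By (\ref{fold}), $k$ fixes neither $v_e$ nor $v_f$. So $p_y$ exists and does not end with $\bar e$. Being embedded, it uses neither $e$ nor $\bar e$. If $f=\bar e$, then $g_ek$ interchanges $v_y$ and $v_e$, which is excluded. If $f\ne\bar e$, replace the label $g_e$ by $kg_e$. The result is still a model, because $k$ is a product along the closed path $\bar p_yp_y$, which avoids $e$. It has the same graph and weight as before, and it violates (\ref{fold}).

It follows that $\Stab(v_y)=K_y$. Indeed, write $g\in\Stab(v_y)$ in the form (\ref{product}), along a closed path at $y$, allowing $h_i\in K_{y_i}$ and taking $m$ minimal. The vertices $h_0g_{e_1}\cdots h_{i-1}g_{e_i}v_{y_i}$ form a closed edge path in $T$. If $m>0$, this path backtracks, so $h_iv_{e_{i+1}}=v_{\bar e_i}$ for some $0<i<m$. By (b) we have $e_{i+1}=\bar e_i$, and then $g_{e_i}h_ig_{e_{i+1}}\in K_{y_{i-1}}$ by (a). This shortens the expression. Hence $m=0$ and $g\in K_y$.

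Since edge stabilizers in $T$ are nontrivial, (a) now shows that every edge of $Y$, suitably oriented, is the last edge of a live path. A nonconstant live path is determined by its end, which is unmarked. So $Y$ has no more edges than unmarked vertices, and its weight is at most $1$. If there were no marked vertex, there would be no live path and no edge, and the weight would be $0$. Thus $Y$ is a tree with one marked vertex $y$. But then $G=H_y$ fixes a vertex of $T$, contrary to minimality. \end{proof}

\section{Cyclic covers and covering numbers}

We say that some subsets of $\Z$ {\it cover} $\Z/n$ if their images do. A set that meets $k$ residue classes has at most
\begin{equation}\label{cover} n(1+\ln k)/k \end{equation}
translates that together cover $\Z/n$. Estimates of this kind go back to Lorentz \cite{lorentz}. For a proof, choose each of the $n$ translates independently with probability $(\ln k)/k$, and add one more for each class left uncovered. The expected total is at most (\ref{cover}).

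\begin{definition}\label{datum} A {\it datum} consists of a finitely presented group $A$, an epimorphism $\phi:A\to\Z$ with finitely generated kernel $A_0$, a finitely generated subgroup $C\le A_0$, and an epimorphism $\chi:C\to\{\pm1\}$. For $1\ne c\in C$ we put
$$\D(c)=\{\phi(g)\mid g\in A,\ g^{-1}cg\in C\}.$$
A nonempty finite set $\{d_1,\dots,d_k\}\subset\Z$ is {\it admissible} if there are $a,g_1,\dots,g_k\in A$ such that
$$\phi(g_i)=d_i\quad\mbox{and}\quad g_i^{-1}a^{2^{i-1}}g_i\in\chi^{-1}(-1)\qquad(1\le i\le k).$$
\end{definition}

A datum determines the finitely presented group
$$\pi=A*_C(\Z/3\rtimes_\chi C)=\<A,x\mid x^3=1,\ cxc^{-1}=x^{\chi(c)}\ (c\in C)\>.$$
Killing $x$ defines a retraction $\rho:\pi\to A$. We extend $\phi$ to $\pi$ by setting $\phi(x)=0$.

Amalgams can have much smaller rank than their factors suggest (see \cite{w98}). For the groups $\pi_n$, the next result measures the effect.

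\begin{prop}\label{bounds} For any datum and any $n\ge1$, the following hold.
\begin{enumerate}
\item[(1)] $\Z/n$ is covered by at most $2(\rk\pi_n-1)$ translates of sets $\D(c)$, where $1\ne c\in C$.
\item[(2)] If $\Z/n$ is covered by $\kappa$ translates of admissible sets, then $\rk\pi_n\le\kappa+\rk A_0+1$.
\end{enumerate}
\end{prop}

\begin{proof} (1) Let $T$ be the Bass--Serre tree of the amalgam. It has no vertex of valence one, and $\pi_n$ acts with finite quotient, so the action of $\pi_n$ is minimal. The edges are the cosets $gC$. Their stabilizers $gCg^{-1}$ are nontrivial and lie in $\pi_n$. The map $gC\mapsto\phi(g)$ identifies the set of $\pi_n$-orbits of edges with $\Z/n$.

Suppose that $h\ne1$ fixes the edge $g_0C$, and put $c=g_0^{-1}hg_0\in C$. If $h$ also fixes $g_0gC$, then $g^{-1}cg\in C$. Applying $\rho$, we see that $\phi(g)=\phi(\rho(g))\in\D(c)$. So the orbits of the edges fixed by $h$ lie in the image of $\phi(g_0)+\D(c)$. Now apply Proposition \ref{tree}.

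(2) The group $A_n=A\cap\pi_n$ has rank at most $\rk A_0+1$. The kernel of $\rho$ is generated by the elements $gxg^{-1}$ with $g\in A$. Two of these are conjugate under $A_n$ whenever the values $\phi(g)$ agree modulo $n$. Hence $\pi_n$ is generated by $A_n$ together with one such element for each residue class.

Translates of admissible sets are admissible, as one sees by replacing $a,g_i$ with $gag^{-1},gg_i$. Let $\{d_1,\dots,d_k\}$ be admissible. Then $a$ is conjugate into $C$, so $a\in A_n$. Put
$$x_i=g_ixg_i^{-1},\qquad u_i=x_1x_2\cdots x_i.$$
Conjugation by $a^{2^{i-1}}$ inverts $x_i$. It fixes $x_j$ for $j<i$, because $a^{2^{i-1}}$ is an even power of $a^{2^{j-1}}$. Therefore
$$u_i^{-1}\,a^{2^{i-1}}u_i\,a^{-2^{i-1}}=x_i^{-2}=x_i.$$
So $\<a,u_i\>$ contains $x_i$ and $u_{i-1}$. By downward induction, $\<A_n,u_k\>$ contains all of $x_1,\dots,x_k$. Thus one generator for each set of the cover suffices. \end{proof}

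\begin{remark}\label{rips} The Rips construction \cite{rips}, in the form given by F. Haglund and D. Wise in Section 10 of \cite{hw}, expresses any finitely presented group $\pi$ as $G/N$. Here $N$ is finitely generated, and $G$ is torsion-free, hyperbolic and linear. If we pull $\phi$ back to $G$, then $\pi_n=G_n/N$, and so
$$\rk\pi_n\le\rk G_n\le\rk\pi_n+\rk N.$$ \end{remark}

We can now answer Question \ref{q}.

\begin{theorem}\label{explicit} There is a finitely presented group $\pi$ with an epimorphism to $\Z$ such that
$$\rk\pi_n=O\Bigl(\frac{n\log\log n}{\log n}\Bigr)\qquad\mbox{and}\qquad \rk\pi_{2^m}>\frac{2^{m-1}}{m+1}\quad(m\ge1).$$
In particular, the rank gradient is zero and the ranks are unbounded. \end{theorem}

\begin{proof} Consider the commutative ring
$$R=\Z[\tfrac12][\e]/(\e^3)\times\Z[\tfrac12]$$
and the group $M\cong\Z^4$ of its units of the form
$$\xi=\bigl(2^p(1+j\e+l\e^2),\,2^q\bigr),\qquad p,q,j,l\in\Z.$$
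Let $A=R\rtimes M$, where $M$ acts on the additive group of $R$ by multiplication. Define $\phi(R)=0$ and $\phi(\xi)=j$.

The lattice $\Lambda=\Z[\e]/(\e^3)\times\Z$ and the units with $p=q=0$ generate a polycyclic group. We obtain $A$ from it by two successive ascending HNN extensions, with stable letters $(1,2)$ and $(2,1)$. Hence $A$ is finitely presented. The kernel of $\phi$ is generated by $\Lambda$ and the units with $j=0$, so it is finitely generated. We complete the datum by setting
$$C=\{(r+s\e,\,s)\mid r,s\in\Z\}\le R,\qquad \chi(r+s\e,\,s)=(-1)^r.$$

Let $c=(r+s\e,s)$ be a nonzero element of $C$. If $g\in A$ has image $\xi^{-1}$ in $M$, then $\phi(g)=-j$, and
\begin{equation}\label{mult} g^{-1}cg=\xi c=\Bigl(2^p\bigl(r+(s+jr)\e+(js+lr)\e^2\bigr),\ 2^qs\Bigr).\end{equation}
If this element lies in $C$, then $js+lr=0$ and $s+jr=2^{q-p}s$. When $r=0$ we have $s\ne0$, and the first equation gives $j=0$. When $r\ne0$ the second gives $j=(2^{q-p}-1)s/r$. In either case there is a rational number $\lambda$ such that
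$$\D(c)\subset\{(1-2^i)\lambda\mid i\in\Z\}\cap\Z.$$

We claim that $\D(c)$ meets at most $m+1$ classes modulo $2^m$. We may assume that it has at least two elements, so that $\lambda\neq 0$. Let $\nu$ be the $2$-adic valuation of $\lambda$. The elements with indices $i<i'$ differ by a number of valuation $i+\nu$. Since they are integers, every index that occurs has $i+\nu\ge0$. At most $m$ indices have $0\le i+\nu<m$, and all those with $i+\nu\ge m$ give the same class. This proves the claim. By Proposition \ref{bounds}(1),
$$2^m\le2(\rk\pi_{2^m}-1)(m+1).$$

For the upper bound, let $a=(1+\e,1)\in R$. For $i\ge1$, let $\xi_i$ be the unit with $j=2^i-1$, $l=-j$, $p=1-i$ and $q=1$. By (\ref{mult}),
$$\xi_i\cdot(2^{i-1}a)=(1+2^i\e,\,2^i)\in\chi^{-1}(-1).$$
Taking $g_i=\xi_i^{-1}$ shows that $\{1-2^i\mid 1\le i\le k\}$ is admissible for every $k$. For $k=\lfloor\log_2n\rfloor$ its elements are distinct modulo $n$. The upper bound follows from (\ref{cover}) and Proposition \ref{bounds}(2). \end{proof}

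To prescribe the growth, we will write down the sets $\D(c)$ in an infinitely presented group, and then embed that group in a finitely presented one without enlarging them.

A subgroup $P\le G$ is {\it malnormal} if $P\cap gPg^{-1}=1$ for all $g\in G\setminus P$. Malnormality is transitive. We will use repeatedly the fact that
\begin{equation}\label{mal} \mbox{if $Q$ is malnormal in $P'$, then $P$ is malnormal in $P*_QP'$.}\end{equation}
Indeed, in the Bass--Serre tree a nontrivial element fixes at most one edge at each vertex of type $P'$, and so it cannot fix two vertices of type $P$.

\begin{lemma}\label{free} The words $w_i=y^izy^{-2^i}$, $i\ge1$, freely generate a malnormal subgroup of the free group $F(y,z)$. \end{lemma}

\begin{proof} Consider the graph with vertex set $\Z$, a $y$-edge from $m$ to $m+1$ for each $m$, and a $z$-edge from $i$ to $2^i$ for each $i\ge1$. It is folded in the sense of \cite{stallings}, and the $w_i$ are a basis for its fundamental group at $0$. If this subgroup is not malnormal, then some nonempty cyclically reduced word labels closed paths at two distinct vertices.

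Traverse the two paths simultaneously. The difference $\delta$ of the positions is never zero, and the letters $y^{\pm1}$ preserve it. The letter $z$ changes $\delta=i-i'$ to $2^i-2^{i'}$, which has larger absolute value and determines the pair $(i,i')$. The latter fact shows that the cyclic word has no subword $zy^kz^{-1}$ with $k\ne0$. So all occurrences of $z$ have the same sign, and there is at least one. Then $|\delta|$ cannot return to its initial value, a contradiction. \end{proof}

Wagner's theorem \cite{wagner} states that every finitely generated, recursively presented group embeds as a malnormal subgroup of a finitely presented group. We need a form that is compatible with a homomorphism to $\Z$.

\begin{prop}\label{embed} Let $\Gamma$ have a recursively enumerable presentation on generators $t,k_1,k_2,\dots$, and let $\phi:\Gamma\to\Z$ be a homomorphism with $\phi(t)=1$ and $\phi(k_i)=0$. Put $K=\ker\phi$. Then $\Gamma$ embeds in a finitely presented group $A$ such that
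\begin{enumerate}
\item[(1)] $\phi$ extends to a homomorphism $A\to\Z$ with finitely generated kernel;
\item[(2)] if $g\in A$ and $g^{-1}kg\in\Gamma$ for some $1\ne k\in K$, then $g\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof} The group $K$ has a recursively enumerable presentation on the generators $t^{-j}k_it^j$, which we list as $h_1,h_2,\dots$. Let $F$ and $F'$ be copies of $F(y,z)$, containing the words $w_i$ and $w_i'$ of Lemma \ref{free}. The elements $h_iw_i$ freely generate a subgroup of $K*F$, as projection to $F$ shows. So we can form the amalgam
$$U=\<K*F,\ F'\mid h_iw_i=w_i'\ (i\ge1)\>.$$
It is generated by $F$ and $F'$, and it is recursively presented. By (\ref{mal}), $K$ is malnormal in $U$. By (\ref{mal}) again, $\Gamma$ is malnormal in $\Gamma_1=\Gamma*_KU$.

Let $\theta(k)=t^{-1}kt$ for $k\in K$, and let $u\mapsto u'$ be an isomorphism from $U$ to a copy $U'$. The amalgam
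$$B=\<U,U'\mid\theta(k)=k'\ (k\in K)\>$$
is finitely generated and recursively presented. Eliminating $U'$ shows that the HNN extension $\<B,t\mid t^{-1}ut=u'\ (u\in U)\>$ is $\Gamma_1$. By Wagner's theorem, $B$ is malnormal in a finitely presented group $H$. Put
$$\Gamma_2=\Gamma_1*_BH=\<H,t\mid t^{-1}ut=u'\ (u\in U)\>.$$
This group is finitely presented because $U$ is finitely generated. By (\ref{mal}) and transitivity, $\Gamma$ is malnormal in it. We extend $\phi$ by setting $\phi(H)=0$.

It remains to make the kernel finitely generated. Let $b_1,\dots,b_m$ generate $H$, and let $P=\Gamma_2*F(f_1,\dots,f_m)$. Then $\Gamma$ is malnormal in $P$. Put
$$Q=\<t,f_1,\dots,f_m\>,\qquad Q'=\<t,b_1f_1,\dots,b_mf_m\>,$$
and form the finitely presented double HNN extension
$$A=\<P,s,s'\mid [s,Q]=1,\ [s',Q']=1\>.$$
Set $\phi(f_i)=0$ and $\phi(s)=\phi(s')=1$. The subgroup $L=\<ts^{-1},f_1,\dots,f_m\>$ is centralized by $s$, and hence normalized by $t$. In the same way, $t$ normalizes $L'=\<t(s')^{-1},b_1f_1,\dots,b_mf_m\>$. Since $L$, $L'$ and $t$ generate $A$, the kernel of $\phi$ is $\<L,L'\>$. This proves (1).

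There is a retraction $P\to Q$ that sends $g\in\Gamma_2$ to $t^{\phi(g)}$. It kills $K$. It is injective on $Q'$ as well as on $Q$, because it takes the given generators of $Q'$ to a free basis. So an element $1\ne k\in K$ is not conjugate in $P$ into $Q$ or $Q'$, and therefore fixes only one vertex of the Bass--Serre tree of $A$. If $g^{-1}kg\in\Gamma$, it follows that $g\in P$. Malnormality then gives $g\in\Gamma$. \end{proof}

Let ${\cal D}$ be a nonempty family of nonempty finite subsets of $\Z$. We call it {\it recursively enumerable} if an algorithm lists its members, each as a complete finite list of integers. Its {\it covering number} $\kappa_n({\cal D})$ is the least number of translates of members of ${\cal D}$ that cover $\Z/n$.

\begin{theorem}\label{main} Let ${\cal D}$ be a recursively enumerable family. There are a torsion-free, hyperbolic, linear group $\pi$, an epimorphism $\phi:\pi\to\Z$ and a constant $b$ such that
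$$\tfrac12\,\kappa_n({\cal D})\ \le\ \rk\pi_n\ \le\ \kappa_n({\cal D})+b\qquad\mbox{for all }n\ge1.$$ \end{theorem}

\begin{proof} By Proposition \ref{bounds} and Remark \ref{rips}, it suffices to find a datum for which every member of ${\cal D}$ is admissible, and every set $\D(c)$ lies in a translate of a member of ${\cal D}$.

List the family as $D_1,D_2,\dots$, with repetitions if it is finite. Write $d_{m,1}<d_{m,2}<\cdots$ for the elements of $D_m$. Let $E$ be the free group on $t,a_1,a_2,\dots$, with $\phi(t)=1$ and $\phi(a_m)=0$. The kernel $E_0$ of $\phi$ is free on the elements $a_{m,j}=t^{-j}a_mt^j$. The elements
$$c_{m,i}=(a_{m,d_{m,i}})^{2^{i-1}}\qquad(m\ge1,\ 1\le i\le|D_m|)$$
are powers of distinct members of this basis, so they freely generate a subgroup $C_0$. Identify them, in lexicographic order, with the words $w_1,w_2,\dots$ of Lemma \ref{free} in $C=F(y,z)$. Put
$$\Gamma=E*_{C_0}C,\qquad\phi(C)=0.$$
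Let $A$ be the group given by Proposition \ref{embed}, and set $\chi(y)=1$, $\chi(z)=-1$. This defines a datum. Since $\chi(w_i)=-1$ for all $i$, the elements $a=a_m$ and $g_i=t^{d_{m,i}}$ show that $D_m$ is admissible.

Now let $1\ne c\in C$. By Proposition \ref{embed}(2), any $g\in A$ with $g^{-1}cg\in C$ lies in $\Gamma$. So $\D(c)$ consists of the values $\phi(g)$ for which $c$ fixes the vertex $gC$ in the Bass--Serre tree of $\Gamma$. If $c$ fixes no edge, then $\D(c)=\{0\}$, and we are done.

Otherwise we may assume that $c\in C_0$, since conjugation in $C$ does not change $\D(c)$. By Lemma \ref{free}, $c$ fixes at most one edge at each vertex of type $C$. Its fixed subtree is therefore a star centered at the vertex $E$. Hence every $j\in\D(c)$ equals $\phi(g)$ for some $g\in E$ with $g^{-1}cg\in C_0$. This says that $t^{-j}ct^j$ is conjugate in $E_0$ to an element of $C_0$.

Fix a letter $a_{m,l}$ that occurs, with either sign, in the cyclic reduction of $c\in E_0$. Then $a_{m,l+j}$ occurs in the cyclic reduction of $t^{-j}ct^j$, and hence in an element of $C_0$. So $l+j\in D_m$. We conclude that $\D(c)\subset D_m-l$. \end{proof}

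\begin{cor}\label{growth} Each of the following is realized by a torsion-free, hyperbolic, linear group $\pi$ and an epimorphism $\phi:\pi\to\Z$ with $\rg(\pi,\phi)=0$.
\begin{enumerate}
\item[(1)] Given a rational number $\alpha\in(0,1)$, we have $\rk\pi_n=n^{\alpha+o(1)}$ as $n\to\infty$.
\item[(2)] Given a computable, nondecreasing, unbounded function $f$ with integer values $1\le f(n)\le n$, the rank of $\pi_p$ lies between two positive constant multiples of $p/f(p)$ for all primes $p$.
\end{enumerate}
\end{cor}

\begin{proof} In both cases the stated growth implies that the rank gradient is zero. By Theorem \ref{main}, we need only find families with the right covering numbers.

(1) Put $\beta=1-\alpha$. For each prime $p$ and each $e\ge0$, choose a subset $S(p^e)\subset\Z/p^e$ with $\lceil p^{e\beta}\rceil$ elements, in such a way that $S(p^{e+1})$ maps onto $S(p^e)$. This is possible, and can be done by an algorithm, because
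$$\lceil p^{e\beta}\rceil\le\lceil p^{(e+1)\beta}\rceil\le p\lceil p^{e\beta}\rceil.$$
For general $n$, define $S(n)\subset\Z/n$ as the product of these sets, using the Chinese Remainder Theorem. Then $S(n)$ maps onto $S(m)$ whenever $m$ divides $n$. If $\omega(n)$ is the number of prime divisors of $n$, then
$$n^\beta\le|S(n)|\le2^{\omega(n)}n^\beta=n^{\beta+o(1)}.$$

For each element of $S(m)$, take the least nonnegative integer that represents it and whose class modulo $m!$ lies in $S(m!)$. Let $D_m$ be the set of these integers, and let ${\cal D}=\{D_m\mid m\ge 1\}$. Applying (\ref{cover}) to $D_n$ gives
$$\kappa_n({\cal D})\le n^\alpha(1+\ln n).$$
On the other hand, if $m\ge n$, then the image of $D_m$ in $\Z/n$ lies in $S(n)$. If $m<n$, then $D_m$ has only $|S(m)|$ elements. So every member of ${\cal D}$ meets at most $\max_{m\le n}|S(m)|=n^{\beta+o(1)}$ classes modulo $n$. Hence $\kappa_n({\cal D})\ge n^{\alpha-o(1)}$.

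(2) Let ${\cal D}$ consist of the progressions $D_q=\{i\,(q-1)!\mid0\le i<f(q)\}$, for $q$ prime. Fix a prime $p$. If $q>p$, then $D_q$ lies in one class modulo $p$. If $q\le p$, then it has at most $f(p)$ elements. The image of $D_p$ in $\Z/p$ is a progression of length $f(p)$ with invertible difference, so $\lceil p/f(p)\rceil$ of its translates cover $\Z/p$. Therefore $\kappa_p({\cal D})=\lceil p/f(p)\rceil$. \end{proof}

\begin{thebibliography}{99}

\bibitem{bs} R. Bieri and R. Strebel, Almost finitely presented soluble groups, {\it Comment. Math. Helv.} {\bf 53} (1978), 258--278.

\bibitem{button} J.O. Button, Largeness of LERF and 1-relator groups, {\it Groups Geom. Dyn.} {\bf 4} (2010), 709--738.

\bibitem{deblois} J. DeBlois, Explicit rank bounds for cyclic covers, {\it Algebr. Geom. Topol.} {\bf 16} (2016); arXiv:1310.7823.

\bibitem{dfv} J. DeBlois, S. Friedl and S. Vidussi, Rank gradients of infinite cyclic covers of 3-manifolds, {\it Michigan Math. J.} {\bf 63} (2014), 65--81; arXiv:1212.4192.

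\bibitem{fv} S. Friedl and S. Vidussi, Rank gradients of infinite cyclic covers of K\"ahler manifolds, {\it J. Group Theory} {\bf 19} (2016); arXiv:1604.08267.

\bibitem{hw} F. Haglund and D.T. Wise, Special cube complexes, {\it Geom. Funct. Anal.} {\bf 17} (2008), 1551--1620.

\bibitem{lack} M. Lackenby, Expanders, rank and graphs of groups, {\it Israel J. Math.} {\bf 146} (2005), 357--370.

\bibitem{lorentz} G.G. Lorentz, On a problem of additive number theory, {\it Proc. Amer. Math. Soc.} {\bf 5} (1954), 838--841.

\bibitem{lub} A. Lubotzky, Free quotients and the first Betti number of some hyperbolic manifolds, {\it Transform. Groups} {\bf 1} (1996), 71--82.

\bibitem{rips} E. Rips, Subgroups of small cancellation groups, {\it Bull. London Math. Soc.} {\bf 14} (1982), 45--47.

\bibitem{serre} J.-P. Serre, {\it Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{sw} D.S. Silver and S.G. Williams, Twisted Alexander polynomials and representation shifts, {\it Bull. London Math. Soc.} {\bf 41} (2009), 535--540.

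\bibitem{stallings} J.R. Stallings, Topology of finite graphs, {\it Invent. Math.} {\bf 71} (1983), 551--565.

\bibitem{wagner} F. Wagner, Malnormal subgroups of finitely presented groups, arXiv:2404.00841.

\bibitem{w98} R. Weidmann, On the rank of amalgamated products and product knot groups, {\it Math. Ann.} {\bf 312} (1998), 761--771.

\bibitem{w02} R. Weidmann, The Nielsen method for groups acting on trees, {\it Proc. London Math. Soc.} {\bf 85} (2002), 93--118.

\end{thebibliography}

\end{document}
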